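\documentclass[reqno]{amsart}
\usepackage{amssymb,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the Brownian web limit on the backbone]
{A short proof of the Brownian web limit for coalescing walks on the
backbone of oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

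\begin{document}

\begin{abstract}
  Start a directed random walk at every site of the backbone of
  supercritical oriented percolation in dimension $1+1$, and let the
  walks merge when they meet. Birkner, Gantert and Steiber showed that
  the diffusive scaling limit of this system is the Brownian web. We
  give a short proof, valid for all $p>p_c$, whose only inputs about the
  model are known results on a single walk and on finite clusters. It
  rests on the observation that in any environment two walks are at
  least as likely to meet as to jump over each other. Because of this,
  a walk is quickly absorbed by the walks started from a space-time
  grid. Chaining over dyadic grids then approximates the whole system
  by finitely many paths. No tail bound for meeting times and no
  convergence criterion for the Brownian web is needed.
\end{abstract}

\maketitle

\section{Introduction}

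The Brownian web describes coalescing Brownian motions on the line, one
issued from each space-time point. It goes back to \citet{Arr79} and
\citet{TW98}; \citet{FINR04} realised it as a random compact set of
paths, and \citet{SSS17} survey the many systems that converge to it.
Such convergence is harder to prove when the discrete paths can cross,
since one can no longer confine all paths between a few chosen ones. For
ordinary random walks this difficulty was overcome by \citet{NRS05}.

The walks studied here can cross, and they also share a random
environment. They are the ancestral lineages of the stationary
discrete-time contact process or, equivalently, directed walks on the
backbone of oriented percolation. \citet{BCDG13} proved annealed and
quenched central limit theorems for one lineage. Building on this,
\citet{BGS19} proved that in one spatial dimension the family of all
lineages converges to the Brownian web. The purpose of this note is to
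get from the first result to the second by a much shorter argument.

\subsection{Set-up}

Declare the sites of $\Z^2$ open independently with probability $p$, and
call the resulting configuration $\omega$. For $z=(x,n)$ we refer to
$t(z):=n$ as the time of $z$. An open path is a sequence of open sites
along which time increases by one and the spatial coordinate changes by
at most one in each step. The \emph{backbone} $\CC$ is the set of sites
at which an infinite open path starts. Throughout, $p>p_c$, that is,
$\theta:=\Pr((0,0)\in\CC)>0$. By ergodicity, a.s.\ every time slice of
$\CC$ is unbounded in both directions.

Independently of $\omega$ and of each other, choose uniform orderings
$\widetilde\omega(x,n)$ of the sets $U(x):=\{x-1,x,x+1\}$. Let
$\Phi(x,n)$ be the first $y$ in the ordering $\widetilde\omega(x,n)$
with $(y,n+1)\in\CC$; if there is none, let it be the first element of
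the ordering. The walk from $z=(x,n)$ is given by
\begin{equation}\label{eq:walk}
  X^z(n):=x,\qquad X^z(s+1):=\Phi(X^z(s),s),\quad s\ge n .
\end{equation}
We write $P_\omega,E_\omega$ for probability and expectation given
$\omega$. Under $P_\omega$, a walk at $(x,n)\in\CC$ moves to a uniformly
chosen point of
\begin{equation}\label{eq:kernel}
  \{y\in U(x):(y,n+1)\in\CC\}.
\end{equation}
Walks at different sites move independently, and walks at the same site
move together.

For $z\in\CC$ let $\pi^z$ be the linear interpolation of $X^z$. For
$z\notin\CC$ put $\pi^z:=\pi^{\ell(z)}$, where $\ell(z)$ is the nearest
site of $\CC$ to the left of $z$ in the same time slice.

\subsection{Main result: convergence to the Brownian web}

Let $R^2_c$ be the completion of $\R^2$ in the metric
\[
  \rho\big((x,t),(x',t')\big):=|\tanh t-\tanh t'|\vee
  \Big|\frac{\tanh x}{1+|t|}-\frac{\tanh x'}{1+|t'|}\Big| .
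\]
A \emph{path} with starting time $\sigma_f\in[-\infty,\infty]$ is a
function $f:[\sigma_f,\infty]\to[-\infty,\infty]$ for which
$t\mapsto(f(t),t)$ is a continuous curve in $R^2_c$; paths with the same
curve are identified. We metrise the set $\Pi$ of paths by
\[
  d(f,g):=\sup_{t\in\R}\rho\big((f(t\vee\sigma_f),t\vee\sigma_f),\,
  (g(t\vee\sigma_g),t\vee\sigma_g)\big),
\]
and write $\CH$ for the space of non-empty compact subsets of $\Pi$ with
the Hausdorff metric $d_\CH$. (The formula for $d$ in \citealp{BGS19} is
slightly different, but gives the same topologies on $\Pi$ and $\CH$. In
both cases $f_n\to f$ means that the starting times converge and, unless
$\sigma_f=\infty$, that the paths converge locally uniformly in
$[-\infty,\infty]$.)

The Brownian web $\CW$ is the random element of $\CH$ whose law is
characterised as follows \citep{FINR04}. For each fixed $y\in\R^2$ it
a.s.\ contains a unique path $\CW(y)$ starting at $y$. Finitely many of
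these paths are coalescing standard Brownian motions. For each fixed
countable dense $D\subset\R^2$, the set $\{\CW(y):y\in D\}$ is a.s.\
dense in $\CW$.

Let $\G$ be the closure of $\{\pi^z:z\in\CC\}$ in $\Pi$. It is compact
because the paths are $1$-Lipschitz. Let $v\in(0,\infty)$ be the
asymptotic standard deviation of a single walk, see \eqref{eq:v} below.
The diffusive scaling
\[
  S_\delta(x,t):=(\delta x/v,\ \delta^2t)
\]
acts on paths through their graphs, and we put $\G_\delta:=S_\delta\G$.

\begin{theorem}[\citealp{BGS19}]\label{thm:main}
  Let $p>p_c$. Under $\Pr$, the random sets $\G_\delta$ converge in
  distribution in $(\CH,d_\CH)$ to $\CW$ as $\delta\downarrow0$.
\end{theorem}

\begin{remark}
  1.\ The original proof verifies four convergence conditions taken from
  \citet{NRS05}. Besides the quenched central limit theorem, it uses
  joint regeneration times for two and for five walks, a coupling with
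  walks on independent clusters, a Lamperti-type analysis of the
  meeting time, and a bound on the delay between near-meeting and
  meeting. We keep the central limit theorem and need none of the rest.
  The elementary Lemma~\ref{lem:swap} takes care of finitely many
  walks. Lemma~\ref{lem:grid}, applied on dyadic scales, gives tightness
  and excludes extra paths at the same time.
  \smallskip

  \noindent 2.\ Several ideas are borrowed. Controlling all branches of
  a random tree through successively finer nets is modelled on the
  treatment of the uniform spanning tree by \citet{Sch00}; see also
  \citet{ABNW99}. A multiscale proof of tightness for ordinary
  coalescing walks was given by \citet{BMSV06}. Auxiliary walks serve as
  barriers in the tightness proofs of \citet{NRS05} and \citet{BGS19},
  and those papers also build coalescing walks from independent ones, as
  we do. Replacing $\CC$ by a version with finite time horizon is a
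  standard device, used in \citet{BCDG13}.
  \smallskip

  \noindent 3.\ Other routes to the Brownian web do not yield
  Theorem~\ref{thm:main}. \citet{BGSen15} also reduce to finitely many
  paths, but in a coarser topology. The rightmost percolation paths of
  \citet{SS13} and the flows in the recent criterion of \citet{CLPZ26}
  do not cross.
\end{remark}

Section~\ref{sec:proofs} contains the proof, and
Section~\ref{sec:outlook} records a quenched by-product.

\section{Proofs}\label{sec:proofs}

Constants $c,C\in(0,\infty)$ depend only on $p$, unless a further
dependence is shown by a subscript, and may change between occurrences.
For real-valued paths with finite starting times we write
\[
  \|f-g\|:=\sup_{t\in\R}|f(t\vee\sigma_f)-g(t\vee\sigma_g)|,\qquad
  \Delta(f,g):=|\sigma_f-\sigma_g|\vee\|f-g\| .
\]
The metric $\Delta$ dominates the sup-distance of the starting points,
and $d\le2\Delta$.

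\subsection{Preliminaries}

We use three results of \citet{BCDG13}, namely the tail bound in their
Appendix~A, their Lemma~2.5 and their Theorem~1.3. Here $X:=X^{(0,0)}$
and $\widetilde\Pr:=\Pr(\,\cdot\mid(0,0)\in\CC)$.
\begin{enumerate}
\item[(P1)] The probability that $(0,0)$ is joined to $\Z\times\{n\}$ by
  an open path but does not lie in $\CC$ is at most $Ce^{-cn}$.
\item[(P2)] Under $\widetilde\Pr$ there are random integers
  $0=\vartheta_0<\vartheta_1<\cdots$ such that the pairs
  $(X(\vartheta_i)-X(\vartheta_{i-1}),\vartheta_i-\vartheta_{i-1})$ are
  i.i.d., $X(\vartheta_1)$ is symmetric, and
  $\widetilde\Pr(\vartheta_1>n)\le Ce^{-cn}$.
\item[(P3)] For $\widetilde\Pr$-a.e.\ $\omega$, the $P_\omega$-law of
  $X(n)/(v\sqrt n)$ converges weakly to the standard normal law, where
  \begin{equation}\label{eq:v}
    v^2=\widetilde\E[X(\vartheta_1)^2]\big/\widetilde\E[\vartheta_1]
    \in(0,\infty).
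  \end{equation}
\end{enumerate}
We need (P3) in the following functional form.

\begin{lemma}\label{lem:fclt}
  If $z_\delta\in\Z^2$ and $S_\delta z_\delta\to y\in\R^2$, then the
  $P_\omega$-law of $S_\delta\pi^{z_\delta}$ converges weakly, in
  $\Pr$-probability, to the law of standard Brownian motion started
  at~$y$.
\end{lemma}

By shift invariance this follows from the quenched invariance principle,
which is noted in \citet[Remarks~1.5 and~3.11]{BCDG13} and is also an
input of \citet{BGS19}. To avoid relying on a remark, we deduce the
lemma from (P2) and (P3) in Appendix~\ref{app}.

For $z\in\CC$ and $h\in\N$ let
$\osc_h(z):=\max_{0\le s\le h}|\pi^z(t(z)+s)-\pi^z(t(z))|$. Since
$\vartheta_h\ge h$ and steps have size at most one,
\[
  \osc_h((0,0))\le\max_{i\le h}|X(\vartheta_i)|
  +\max_{1\le i\le h}(\vartheta_i-\vartheta_{i-1}).
\]
By (P2), the first maximum has $L^{36}(\widetilde\Pr)$-norm at most
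$C\sqrt h$ (use the inequalities of Doob and Marcinkiewicz--Zygmund),
and the second has norm at most $Ch^{1/36}$. Hence
\begin{equation}\label{eq:osc}
  \Pr\big(z\in\CC,\ \osc_h(z)>r\big)\le C(h/r^2)^{18}
  \qquad\text{for all }z\in\Z^2,\ h\in\N,\ r>0 .
\end{equation}

\subsection{Crossing and meeting of two walks on the cluster}

Fix $\omega$ and $z,z'\in\CC$. Let $Y$ and $Y'$ be \emph{independent}
under $P_\omega$, with the laws of $\pi^z$ and $\pi^{z'}$. We consider
integer times at which both have started. Let $\tau\le\infty$ be the
first such time with $Y=Y'$. A step in which $Y-Y'$ passes from positive
to negative, or from negative to positive, is called a \emph{swap}. Let
$N$ be the number of swaps before $\tau$.

\begin{lemma}\label{lem:swap}
  \textup{(a)} $P_\omega(N\ge k)\le2^{-k}$ for all $k\in\N$.

  \noindent\textup{(b)} If $z=(x,t)$ and $z'=(x',t)$ with $x\ge x'$,
  then for all integers $n\ge t$,
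  \[
    P_\omega\big(X^z(n)=X^{z'}(n)\big)\ge
    \tfrac12P_\omega\big(Y(n)<Y'(n)\big).
  \]
\end{lemma}

\begin{proof}
  Given the walks up to a time $s<\tau$, let $a_s$ be the probability
  that the next step is a swap and $b_s$ the probability that
  $\tau=s+1$. Suppose $a_s>0$. Then the walks are at neighbouring sites
  $y$ and $y+1$, and both $(y,s+1)$ and $(y+1,s+1)$ lie in $\CC$. By
  \eqref{eq:kernel}, the walk at $y$ is as likely to stay as to step to
  $y+1$. So the probability that both walks go to $y$ equals $a_s$.
  In all cases, therefore,
  \begin{equation}\label{eq:ab}
    a_s\le b_s .
  \end{equation}

  (a) Let $N_s$ count the swaps up to time $s$, and put
  $M_s:=2^{N_s}\mathbf 1_{\{\tau>s\}}$. The conditional mean of
  $M_{s+1}$ is $M_s(1+a_s-b_s)\le M_s$. Thus $M$ is a non-negative
  supermartingale with initial value at most $1$. It reaches $2^k$ on
  $\{N\ge k\}$, and the maximal inequality gives the claim.

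  (b) We may assume $x>x'$. Let $\zeta$ be the first time at which the
  walks have met or swapped. Then
  \[
    P_\omega\big(Y(n)<Y'(n)\big)\le P_\omega(\zeta\le n)
    =\sum_{s=t}^{n-1}E_\omega\big[(a_s+b_s)\mathbf 1_{\{\zeta>s\}}\big]
    \le2P_\omega(\tau\le n)
  \]
  by \eqref{eq:ab}. Up to their meeting time, $(X^z,X^{z'})$ and $(Y,Y')$
  have the same law, so
  $P_\omega(\tau\le n)=P_\omega(X^z(n)=X^{z'}(n))$.
\end{proof}

\subsection{A bound on the distance to the walks started from a grid}

For $m\in\N$ let $\Lambda_m:=m\Z\times m^2\Z$. The next lemma is the main
estimate. In each time interval of length $m^2$, a given walk has a fixed
chance of being absorbed by a walk started from $\Lambda_m$, and so it is
absorbed before it has moved far.

\begin{lemma}\label{lem:grid}
  Let $1\le k\le m$ be integers and $z\in\Z^2$. Outside an event of
  probability at most $Ck^{-7}$, either $z\notin\CC$ or there is
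  $w\in\Lambda_m\cap\CC$ with
  \[
    0\le t(w)-t(z)\le2km^2\qquad\text{and}\qquad
    \|\pi^z-\pi^w\|\le4k^{3/4}m .
  \]
\end{lemma}

\begin{proof}
  Since $k\le m$ and $C$ can be enlarged, we may assume that $m$ is
  large. Put $n:=m^2-m$.
  \smallskip

  \noindent\underline{Step 1 (one trial):}
  Let $B$ be a standard Brownian motion and fix
  $0<q<\theta^2\wedge\Pr(vB_1>2)$. For $u=(x,t)\in\Z^2$ write
  $u^\pm:=(x\pm2m,t)$. Call $u$ \emph{good} if $u^-,u^+\in\CC$ and
  \[
    P_\omega\big(\pi^{u^-}(t+n)>x\big)\ge q,\qquad
    P_\omega\big(\pi^{u^+}(t+n)<x\big)\ge q .
  \]
  This event depends only on $\omega$ at times $\ge t$, and its
  probability does not depend on $u$. By Harris' inequality,
  $\Pr(u^-,u^+\in\CC)\ge\theta^2$. By Lemma~\ref{lem:fclt} with
  $\delta=1/m$, both quenched probabilities converge in probability to
  $\Pr(vB_1>2)$. Hence, for large $m$,
  \begin{equation}\label{eq:good}
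    \Pr(u\text{ is good})\ge q .
  \end{equation}
  If $u$ is good and $z'=(y,t)\in\CC$ with $|y-x|\le2m$, then
  \begin{equation}\label{eq:trial}
    P_\omega\big(X^{z'}(t+n)=X^w(t+n)\text{ for some }
    w\in\{u^-,u^+\}\big)\ge q/4 .
  \end{equation}
  Indeed, suppose $P_\omega(X^{z'}(t+n)\le x)\ge1/2$. Then independent
  walks from $z'$ and $u^-$ end in reversed order with probability at
  least $q/2$, and Lemma~\ref{lem:swap}(b) applies. In the opposite
  case, use $u^+$.
  \smallskip

  \noindent\underline{Step 2 (repeated trials):}
  Let $t_1<t_2<\cdots$ be the multiples of $m^2$ in $[t(z)+m,\infty)$, and
  put
  \[
    x_i:=m\lfloor X^z(t_i-m)/m\rfloor,\qquad u_i:=(x_i,t_i).
  \]
  Then $u_i^\pm\in\Lambda_m$ and $|X^z(t_i)-x_i|\le2m$. Say that trial
  $i$ succeeds if $X^z(t_i+n)=X^w(t_i+n)$ for some
  $w\in\{u_i^-,u_i^+\}\cap\CC$. Let $A_i$ be the event that $z\in\CC$ and
  that the first $i$ trials fail.

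  Fix $1\le i\le k$. Trial $i-1$ ends at time $t_i-m$. So $A_{i-1}$,
  $u_i$ and $X^z(t_i)$ involve $\widetilde\omega$ only at times $<t_i$.
  Conditioning on this part of $\widetilde\omega$ and on $\omega$, we
  obtain from \eqref{eq:trial} that
  \begin{equation}\label{eq:rec}
    \Pr(A_i)\le\Pr(A_{i-1})-\tfrac q4\,
    \Pr(A_{i-1},\ u_i\text{ is good}).
  \end{equation}

  The pause of length $m$ between trials makes the last two events
  nearly independent. Let $\CC'$ be the set of sites at times $<t_i$ that
  are joined to $\Z\times\{t_i-1\}$ by an open path. Define $A'_{i-1}$
  and $u_i'$ like $A_{i-1}$ and $u_i$, but with $\CC'$ in place of $\CC$
  everywhere, including in $\Phi$. They involve $\omega$ only at times
  $<t_i$, so they are independent of $\{(x,t_i)\text{ is good}\}$ for
  every $x$. Summing \eqref{eq:good} over the values of $u_i'$ gives
  \[
    \Pr(A'_{i-1},\ u'_i\text{ is good})\ge q\,\Pr(A'_{i-1}).
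  \]
  The walks have speed at most one and $t_i-t(z)\le2m^3$. Hence the
  primed and unprimed objects agree as soon as $\CC$ and $\CC'$ agree on
  a deterministic box of at most $Cm^6$ sites, all at times
  $\le t_i-m$. By (P1), this fails with probability at most
  $\e_m:=Cm^6e^{-cm}$. Therefore
  $\Pr(A_{i-1},\,u_i\text{ is good})\ge q\Pr(A_{i-1})-2\e_m$, and
  \eqref{eq:rec} becomes $\Pr(A_i)\le(1-q^2/4)\Pr(A_{i-1})+\e_m$. Since
  $k\le m$,
  \begin{equation}\label{eq:Ak}
    \Pr(A_k)\le(1-q^2/4)^k+m\e_m\le Ck^{-7}.
  \end{equation}

  \noindent\underline{Step 3 (displacement before absorption):}
  Put $h:=2km^2$ and $r:=k^{3/4}m$. The first $k$ trials end before time
  $t(z)+h$. Let $Q$ consist of $z$ and of the points of $\Lambda_m$ at
  times $t_1,\dots,t_k$ whose spatial distance from $z$ is at most
  $r+3m$. Then $|Q|\le Ck^2$. By \eqref{eq:osc} and \eqref{eq:Ak},
  outside an event of probability at most
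  $Ck^2\cdot k^{-9}+Ck^{-7}$, the event $A_k$ does not occur and
  $\osc_h\le r$ on $Q\cap\CC$.

  Assume this, and let $z\in\CC$. Some trial $i\le k$ succeeds, say with
  the point $w$. The spatial coordinate of $w$ is within $3m$ of
  $X^z(t_i-m)$, so $w\in Q\cap\CC$. The paths $\pi^z$ and $\pi^w$ agree
  from time $t_i+n$ on. Before that time, each stays within $2r$ of their
  common value at $t_i+n$. Hence $\|\pi^z-\pi^w\|\le4r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that finitely many walks have the right limit, and then that
finitely many walks approximate all the others.

\subsubsection{Finitely many walks}

\begin{proposition}\label{prop:finite}
  Let $y_1,\dots,y_k\in\R^2$ be distinct, and let $z_{\delta,i}\in\Z^2$
  satisfy $S_\delta z_{\delta,i}\to y_i$. Then
  $(S_\delta\pi^{z_{\delta,i}})_{i\le k}$ converges in distribution to
  $(\CW(y_i))_{i\le k}$.
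\end{proposition}

\begin{proof}
  Let $Y^1_\delta,\dots,Y^k_\delta$ be independent under $P_\omega$, with
  the laws of the paths $S_\delta\pi^{z_{\delta,i}}$. For bounded
  continuous $F_i$ we have
  $\E\prod_iF_i(Y_\delta^i)=\E\prod_iE_\omega F_i(Y_\delta^i)$. So by
  Lemma~\ref{lem:fclt}, $(Y^i_\delta)_i$ converges in distribution to
  independent Brownian motions $(B^i)_i$ started at the points $y_i$.

  For $i<j$ let $\tau^{ij}_\delta$ be the first time in $\delta^2\Z$ at
  which $Y^i_\delta$ and $Y^j_\delta$ meet, and $N^{ij}_\delta$ the number
  of their swaps before that time. Let $\tau^{ij}$ be the first meeting
  time of $B^i$ and $B^j$. We claim that
  $\tau^{ij}_\delta\to\tau^{ij}$, jointly for all pairs and jointly with
  the paths. By Lemma~\ref{lem:swap}(a), the $N^{ij}_\delta$ are tight.
  By passing to a subsequence and using Skorokhod's representation, we may
  thus assume that a.s.\ the paths converge, the $N^{ij}_\delta$ remain
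  bounded, and $\tau^{ij}_\delta\to\bar\tau^{ij}\le\infty$. If
  $\bar\tau^{ij}$ is finite, then $B^i$ and $B^j$ agree at that time.
  Hence $\bar\tau^{ij}\ge\tau^{ij}$. On the other hand, $B^i-B^j$ a.s.\
  changes sign infinitely often in every interval
  $(\tau^{ij},\tau^{ij}+\e)$. So $\bar\tau^{ij}>\tau^{ij}$ would force
  $N^{ij}_\delta\to\infty$. This proves the claim.

  Now apply the usual coalescence rule. Initially every label is free and
  follows its own path. Go through the pairs $i<j$ in the order of their
  meeting times, breaking ties lexicographically. If $i$ and $j$ are both
  still free, then $j$ ceases to be free, and from that time on all
  labels that followed path $j$ follow path $i$.

  When the rule is applied to $(Y^i_\delta),(\tau^{ij}_\delta)$, the free
  walks occupy distinct sites after each lattice time has been processed,
  and they make independent steps. The output therefore has the law of
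  $(S_\delta\pi^{z_{\delta,i}})_i$. When it is applied to
  $(B^i),(\tau^{ij})$, it produces coalescing Brownian motions.

  The times $\tau^{ij}$ are a.s.\ finite and distinct. For disjoint pairs
  they are independent and have no atoms, and for overlapping pairs we
  use that three independent Brownian motions never meet simultaneously.
  So in the above representation the pairs are eventually processed in
  the same order as in the limit. Each output path is then a
  concatenation of converging paths at converging times, and hence
  converges.
\end{proof}

\subsubsection{Chaining}

Put
\[
  m_j=m_j(\delta):=\lfloor2^{-j}/\delta\rfloor,\qquad
  \eta_j:=(2+4/v)\sum_{i\ge j}2^{-i/4}.
\]

\begin{proposition}\label{prop:chain}
  Let $L\ge1$, let $j\in\N$ satisfy $\eta_j\le1$, and let
  $\delta\le4^{-j}$. With probability at least $1-C_L2^{-j}$, for every
  $z\in\CC$ with $S_\delta z\in[-L,L]^2$ there is
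  $w\in\Lambda_{m_j}\cap\CC$ with
  $\Delta(S_\delta\pi^z,S_\delta\pi^w)\le\eta_j$.
\end{proposition}

\begin{proof}
  Let $J\ge j$ be the largest integer with $4^J\le1/\delta$. Let
  $V_{J+1}$ be the set of $z\in\Z^2$ with $S_\delta z\in[-L-1,L+1]^2$, and
  put $V_i:=V_{J+1}\cap\Lambda_{m_i}$ for $j\le i\le J$. Since
  $\delta m_i\ge2^{-i-1}$, we have $|V_i|\le C_L8^i$ for $i\le J$. Also
  $|V_{J+1}|\le C_L\delta^{-3}\le C_L2^{6J}$. Thus
  $|V_{i+1}|\le C_L2^{6i}$ for all $j\le i\le J$.

  For these $i$ we have $2^i\le m_i$, so we may apply
  Lemma~\ref{lem:grid} with $k=2^i$ and $m=m_i$ to each point of
  $V_{i+1}$. The total probability of the exceptional events is at most
  \[
    \sum_{i\ge j}C_L2^{6i}2^{-7i}\le C_L2^{-j}.
  \]
  Outside them, for every $i$ and every $z'\in V_{i+1}\cap\CC$ there is
  $w'\in\Lambda_{m_i}\cap\CC$ with
  \[
    \Delta(S_\delta\pi^{z'},S_\delta\pi^{w'})
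    \le\big(2\cdot2^i(\delta m_i)^2\big)\vee
    \big(4\cdot2^{3i/4}\delta m_i/v\big)\le(2+4/v)2^{-i/4}.
  \]
  Start from $z\in V_{J+1}$ and apply this for $i=J,J-1,\dots,j$ in turn.
  The errors add up to at most $\eta_j\le1$. In particular, each point
  obtained has its rescaled position in $[-L-1,L+1]^2$, so it lies in the
  set $V_i$ required for the next application.
\end{proof}

\subsubsection{Conclusion}

It remains to combine the two propositions, taking into account the paths
that start far from the origin.
\smallskip

\noindent\underline{Step 1 (finite skeletons):}
Let $\CE\in\CH$ be the set of paths that are identically $+\infty$ or
identically $-\infty$, with arbitrary starting times. By letting starting
positions tend to $\pm\infty$ we see that $\CE\subset\CW$ a.s., and that
each path of $\CE$ is within $d$-distance $\delta^2$ of $\G_\delta$.
Define
\begin{align*}
  \CK_{\delta,j}&:=\CE\cup\big\{S_\delta\pi^{(am_j,\,bm_j^2)}:
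  a,b\in\Z\cap[-8^j,8^j]\big\},\\
  \CK_j&:=\CE\cup\big\{\CW\big((a2^{-j}/v,\,b4^{-j})\big):
  a,b\in\Z\cap[-8^j,8^j]\big\}.
\end{align*}
By Proposition~\ref{prop:finite}, $\CK_{\delta,j}\to\CK_j$ in distribution
as $\delta\downarrow0$. The sets $\CK_j$ increase and their union is dense
in the compact set $\CW$, so $\CK_j\to\CW$ a.s. By
\citet[Theorem~3.2]{Bil99}, the theorem follows once we show that for
every $\e\in(0,1)$,
\begin{equation}\label{eq:goal}
  \limsup_{j\to\infty}\ \limsup_{\delta\downarrow0}\
  \Pr\big(d_\CH(\G_\delta,\CK_{\delta,j})>2\e\big)\le2\e .
\end{equation}
(The probability is non-increasing in $\e$, so \eqref{eq:goal} implies
that its left-hand side vanishes.) Every path of $\CK_{\delta,j}$ is
within $\delta^2$ of $\G_\delta$. We therefore only need to find a path of
$\CK_{\delta,j}$ near each $S_\delta\pi^z$, $z\in\CC$.

Fix $\e$, and choose $T\ge1$ with $(1-\tanh T)\vee\frac2{1+T}\le\e$. The
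following facts are immediate from the definition of $\rho$.
\begin{enumerate}
\item[(i)] A path $f$ is within $\e$ of $\CE$ if $\sigma_f>T$, or if
  $|f|>T$ on $[\sigma_f,T]$.
\item[(ii)] Removing the part of a path before a time $s\le-T$ moves it by
  at most $\e$.
\end{enumerate}

\noindent\underline{Step 2 (distant paths stay distant):}
Apply Proposition~\ref{prop:chain} to the box $[-T-1,T+1]^2$, with one
fixed large index. With probability at least $1-\e/2$, each path
$S_\delta\pi^z$ started in this box is within $\Delta$-distance $1$ of a
rescaled grid path started in $[-T-2,T+2]^2$. The number of grid points
concerned is bounded uniformly in $\delta$. By \eqref{eq:osc} we can
therefore choose $M$ such that for small $\delta$, with probability at
least $1-\e$, no path $S_\delta\pi^z$ started in the box moves farther
than $M$ from its starting position by time $T$.

Put $L:=T+M+2$. By invariance under spatial shifts, the following has
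probability at least $1-2\e$ for small $\delta$: no path $S_\delta\pi^z$
started at a point $(x,t)$ with $L-1\le|x|\le L$ and $-T-1\le t\le T$
visits $[-T,T]$ by time $T$. The same is then true of the paths started
with $|x|>L$ and $-T-1\le t\le T$. Indeed, the steps have size
$\delta/v\le1$, so such a path would first have to satisfy
$L-1\le|f(t')|\le L$ at a lattice time $t'$, and its continuation from
there is again of the form $S_\delta\pi^{z'}$.
\smallskip

\noindent\underline{Step 3 (verification of \eqref{eq:goal}):}
Let $j$ be large and $\delta$ small. With probability at least
$1-2\e-C_L2^{-j}$, both the event of Step~2 and the event of
Proposition~\ref{prop:chain} for $L$ and $j$ occur. Assume that they do,
and let $f=S_\delta\pi^z$ with $z\in\CC$.

If $\sigma_f>T$, then $f$ is within $\e$ of $\CE$ by (i). If
$\sigma_f<-T-1$, replace $f$ by its continuation from a lattice time in
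$[-T-1,-T]$; by (ii) this costs at most $\e$. So we may assume
$\sigma_f\in[-T-1,T]$. If $|f(\sigma_f)|>L$, then $f$ is within $\e$ of
$\CE$ by Step~2 and (i). Otherwise $f$ starts in $[-L,L]^2$, and
Proposition~\ref{prop:chain} provides $w=(am_j,bm_j^2)$ with
$d(f,S_\delta\pi^w)\le2\eta_j\le\e$. As $S_\delta w\in[-L-1,L+1]^2$, we
have $|a|,|b|\le C_L4^j\le8^j$, so that
$S_\delta\pi^w\in\CK_{\delta,j}$. In all cases the original path is within
$2\e$ of $\CK_{\delta,j}$. This proves \eqref{eq:goal} and
Theorem~\ref{thm:main}. \qed

\section{Outlook}\label{sec:outlook}

\citet{BGS19} ask for a quenched version of Theorem~\ref{thm:main}. The
argument above gives one in the sense of convergence in probability: for
every bounded continuous $F:\CH\to\R$,
\begin{equation}\label{eq:quenched}
  E_\omega F(\G_\delta)\longrightarrow\E F(\CW)\qquad
  \text{in $\Pr$-probability as }\delta\downarrow0 .
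\end{equation}
To see this we use two replicas, as in \citet{BS02}. Let $\G'_\delta$ be
built from the same $\omega$ and an independent copy of
$\widetilde\omega$. In the proof of Proposition~\ref{prop:finite}, take
two groups of conditionally independent walks and apply the coalescence
rule within each group. This shows that the skeletons of $\G_\delta$ and
$\G'_\delta$ converge jointly to independent limits. The bound
\eqref{eq:goal} holds for each replica, so $(\G_\delta,\G'_\delta)$
converges in distribution to a pair of independent Brownian webs. Hence
$\E[(E_\omega F(\G_\delta))^2]=\E[F(\G_\delta)F(\G'_\delta)]
\to(\E F(\CW))^2$. Together with Theorem~\ref{thm:main} this gives
\eqref{eq:quenched}.

We do not prove that \eqref{eq:quenched} holds almost surely. Nor do we
recover the $n^{-1/2}$ tail bound for the meeting time in \citet{BGS19},
which is of interest in its own right.

\appendix

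\section{Proof of Lemma~\ref{lem:fclt}}\label{app}

By shift invariance it suffices to treat $Z_\delta:=S_\delta\pi^{(0,0)}$,
viewed as a random element of $C([0,\infty))$. Let $B$ be a standard
Brownian motion.

We first make (P3) uniform in the starting position. When $x$ increases,
the set \eqref{eq:kernel} loses points only at its left end and gains
points only at its right end. So the uniform law on it increases
stochastically. By iteration, and since $\ell$ preserves the spatial
order, the $P_\omega$-law of $\pi^{(x,n)}(n')$ is stochastically
non-decreasing in $x\in\Z$. Fix $0\le s<t$ and $y\in\R$, and put
\[
  g_\delta(x):=P_\omega\Big(\tfrac\delta v\,
  \pi^{(\lfloor xv/\delta\rfloor,\lfloor s/\delta^2\rfloor)}
  \big(\lfloor t/\delta^2\rfloor\big)\le y\Big),\qquad
  g(x):=\Pr(x+B_{t-s}\le y).
\]
Almost surely, (P3) holds for all starting points in $\CC$ at once, and
hence for $\pi^{(0,0)}$. By shift invariance, $g_\delta(x)\to g(x)$ in
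probability for each $x$. The functions $g_\delta$ are non-increasing with
values in $[0,1]$, and $g$ decreases continuously from $1$ to $0$.
Comparing them at finitely many points, we get
\begin{equation}\label{eq:unif}
  \sup_{x\in\R}|g_\delta(x)-g(x)|\to0\quad\text{in probability}.
\end{equation}

Next let $0<t_1<\dots<t_k$ and
$\xi_i:=Z_\delta(\delta^2\lfloor t_i/\delta^2\rfloor)$, so that
$|\xi_i-Z_\delta(t_i)|\le\delta/v$. We show by induction that the
$P_\omega$-law of $(\xi_1,\dots,\xi_k)$ converges in probability to the
law of $(B_{t_1},\dots,B_{t_k})$. The case $k=1$ was just noted. For
$k>1$, the Markov property under $P_\omega$ gives
\[
  P_\omega(\xi_i\le y_i\text{ for }i\le k)
  =E_\omega\big[\mathbf 1_{\{\xi_i\le y_i\text{ for }i<k\}}\,
  g_\delta(\xi_{k-1})\big],
\]
where $g_\delta$ is taken with $(s,t,y)=(t_{k-1},t_k,y_k)$. By
\eqref{eq:unif} we may replace $g_\delta$ by $g$. The integrand is then a
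fixed bounded function that is continuous Lebesgue-a.e. By the induction
hypothesis, the right-hand side converges in probability to
$\Pr(B_{t_i}\le y_i\text{ for }i\le k)$, as required.

Finally, (P2) and Donsker's theorem show that $(Z_\delta)$ is tight under
$\widetilde\Pr$. Splitting according to the position of the nearest
backbone site to the left of the origin, we see that it is also tight
under $\Pr$. Let $F$ be bounded and Lipschitz on $C([0,\infty))$, with the
usual metric of locally uniform convergence. Let $f^{[r]}$ be the polygon
that interpolates $f$ at the times $0,1/r,\dots,r$ and is constant
afterwards. By tightness,
\[
  \lim_{r\to\infty}\limsup_{\delta\downarrow0}
  \E\big|F(Z_\delta)-F(Z_\delta^{[r]})\big|=0,
\]
and likewise $\E F(B^{[r]})\to\E F(B)$. For fixed $r$, the preceding
paragraph gives $E_\omega F(Z_\delta^{[r]})\to\E F(B^{[r]})$ in
probability. Hence $E_\omega F(Z_\delta)\to\E F(B)$ in probability. Since
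countably many such $F$ determine weak convergence, the lemma follows.
\qed

\end{document}
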